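\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\bR}{\mathbf R}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Multipliers with minimal $L^r$-Sobolev regularity]{Multilinear Fourier Multipliers with Minimal $L^r$-Sobolev Regularity, $1<r<\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much $L^r$-Sobolev regularity of the symbol, uniformly over dyadic annuli, is needed to bound an $m$-linear Fourier multiplier operator from $H^{p_1}\times\dots\times H^{p_m}$ to $L^p$, where $1/p=1/p_1+\dots+1/p_m$. Our condition is necessary and sufficient for all $1<r<\infty$ and $0<p_1,\dots,p_m\le\infty$. It applies to product-type Sobolev spaces, to standard Sobolev spaces, and to all mixtures of the two. For product-type spaces it extends the theorem of Grafakos, Miyachi, Nguyen, and Tomita ($r=2$) and settles the case $r>2$ left open by Grafakos and Park. For standard spaces it gives the multilinear H\"ormander theorem in the full range of indices. The estimate fails at every critical index.
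\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A bounded function $\sigma$ on $\R^n$ defines the multiplier operator $T_\sigma f=(\sigma\wh f\,)^\vee$, where $\wh f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$. By H\"ormander's theorem \cite{H}, $T_\sigma$ is bounded on $L^p$, $1<p<\infty$, if the dyadic pieces of $\sigma$, rescaled to the unit annulus, have $s>n/2$ derivatives uniformly in $L^2$. Calder\'on and Torchinsky \cite{CT} carried this result to Hardy spaces. They also found that fewer derivatives suffice on $L^p$ when these are measured in $L^r$ with $r>2$. The precise condition is $s/n>\max\{1/r,|1/p-1/2|\}$; see \cite{GHHN}, and \cite{S} for the limiting case.

We study the same question for the $m$-linear operators of Coifman and Meyer \cite{CM},
\[
T_\sigma(f_1,\dots,f_m)(x)=\int_{\R^{mn}}\sigma(\xi)\wh{f_1}(\xi_1)\cdots\wh{f_m}(\xi_m)\,e^{2\pi ix\cdot(\xi_1+\dots+\xi_m)}\,d\xi ,
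\]
where $\sigma$ is bounded on $\R^{mn}$ and the $f_k$ are Schwartz functions. The Hardy space of Fefferman and Stein \cite{FS2} is denoted by $H^p$, with $H^p=L^p$ for $1<p\le\infty$. We set $Y^p=L^p$ for $p<\infty$ and $Y^\infty=BMO$.

Let $\langle y\rangle=(1+|y|^2)^{1/2}$. For a smooth weight $w$ on $\R^{mn}$ of one of the forms considered below, put
\[
\|F\|_{L^r_w}=\|(wF^\vee)^\wedge\|_{L^r(\R^{mn})},\qquad
A(\sigma)=\sup_{j\in\Z}\|\sigma(2^j\cdot)\wh\psi\,\|_{L^r_w}.
\]
Here $\wh\psi$ is smooth, is supported in $1/2\le|\xi|\le2$, and satisfies $\sum_j\wh\psi(2^{-j}\xi)=1$ for $\xi\neq0$. The weight $\langle y\rangle^s$ gives the standard Sobolev space, and $\langle y_1\rangle^{s_1}\cdots\langle y_m\rangle^{s_m}$ gives the product-type space. The problem is to decide when there is a constant $C$ such that
\begin{equation}\label{eq:main}
\|T_\sigma(f_1,\dots,f_m)\|_{Y^p}\le C A(\sigma)\prod_{k=1}^m\|f_k\|_{H^{p_k}},\qquad \frac1p=\frac1{p_1}+\dots+\frac1{p_m},
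\end{equation}
for all bounded $\sigma$ with $A(\sigma)<\infty$ and all Schwartz functions $f_k\in H^{p_k}$.

For product-type spaces the history is as follows. After the work of Fujita and Tomita \cite{FT}, Grafakos, Miyachi, and Tomita \cite{GMT}, Miyachi and Tomita \cite{MT}, and Grafakos and Nguyen \cite{GN1}, the case $r=2$ was solved up to the critical indices by Grafakos, Miyachi, Nguyen, and Tomita \cite{GMNT}. Park \cite{P} showed that the critical indices must be excluded. Grafakos and Park \cite{GP} then proved, for $1<r\le2$ and $p<\infty$, that \eqref{eq:main} holds if and only if
\begin{equation}\label{eq:GP}
s_1,\dots,s_m>\frac nr\quad\text{and}\quad\sum_{k\in J}\Big(\frac{s_k}n-\frac1{p_k}\Big)>-\frac1{r'}\quad\text{for all nonempty }J\subset\{1,\dots,m\}.
\end{equation}
They showed that \eqref{eq:GP} remains necessary for $r>2$, and left that case open. Bilinear estimates for $L^2\times L^\infty\to L^2$ and $L^2\times L^2\to L^1$ with related mixed norms were given by Miyachi, Shida, and Tomita \cite{MST}.

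For standard Sobolev spaces the first results are due to Tomita \cite{To} and to Grafakos and Si \cite{GS}. The optimal range, up to its boundary, was found for $r=2$ by Lee, Heo, Hong, Lee, Park, Park, and Yang \cite{L}. For $m=2$, $r\ge2$, and $p_1,p_2>1$ it was found by Grafakos, He, and Honz\'ik \cite{GHH} and Grafakos and Nguyen \cite{GN3}. For general $m$ and $r$, Grafakos, He, Honz\'ik, and Park \cite{GHHP} proved \eqref{eq:main} at the point $p_1=\dots=p_m=2$ when $s>\max\{(m-1)n/2,\,mn/r\}$.

In this paper we solve both problems for all indices. From now on $m\ge1$ and
\[
1<r<\infty,\qquad \rho=\min\{r,2\},\qquad 0<p_1,\dots,p_m\le\infty .
\]
We write $[m]=\{1,\dots,m\}$ and $1/p_J=\sum_{k\in J}1/p_k$ for $J\subset[m]$. Primes on exponents denote conjugate exponents.

\begin{thm}\label{thm:product}
Let $w(y)=\langle y_1\rangle^{s_1}\cdots\langle y_m\rangle^{s_m}$. Then \eqref{eq:main} holds if and only if
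\begin{equation}\label{eq:prod1}
\frac{s_k}n>\max\Big\{\frac1r,\ \frac1\rho-\frac1{p_k}\Big\}\qquad\text{for every }k\in[m]
\end{equation}
and
\begin{equation}\label{eq:prod2}
\sum_{k\in J}\Big(\frac{s_k}n-\max\Big\{\frac1{p_k},\frac1\rho\Big\}\Big)>-\frac1{\rho'}\qquad\text{for every nonempty }J\subset[m].
\end{equation}
\end{thm}

\begin{thm}\label{thm:standard}
Let $w(y)=\langle y\rangle^s$. Then \eqref{eq:main} holds if and only if
\[
\frac sn>\max\bigg\{\frac mr,\ \sum_{k=1}^m\max\Big\{\frac1{p_k},\frac1\rho\Big\}-\min\Big\{\frac1p,\frac1{\rho'}\Big\}\bigg\}.
\]
\end{thm}

These are two instances of one theorem. Given a real number $s_B$ for each nonempty $B\subset[m]$, write $y_B=(y_k)_{k\in B}$ and
\begin{equation}\label{eq:w}
w(y)=\prod_B\langle y_B\rangle^{s_B},\qquad s(J)=\sum_{B:\,B\cap J\ne\emptyset}s_B .
\end{equation}
Thus $s(J)$ is the total number of derivatives that act on the variables $\xi_k$, $k\in J$. Define
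\begin{equation}\label{eq:Phi}
\Phi(J)=\max\bigg\{\frac{|J|}r,\ \sum_{k\in J}\max\Big\{\frac1{p_k},\frac1\rho\Big\}-\min\Big\{\frac1{p_J},\frac1{\rho'}\Big\}\bigg\}.
\end{equation}
In particular $s(\emptyset)=\Phi(\emptyset)=0$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $w$ be given by \eqref{eq:w}. Then \eqref{eq:main} holds if and only if
\begin{equation}\label{eq:cond}
s(J)>n\,\Phi(J)\qquad\text{for every nonempty }J\subset[m].
\end{equation}
\end{thm}

\begin{rem}
\begin{enumerate}
\item For $r\le2$, conditions \eqref{eq:prod1} and \eqref{eq:prod2} together are equivalent to \eqref{eq:GP}, so we obtain a new proof of the theorems of \cite{GMNT,P,GP}. For $r>2$, \eqref{eq:GP} is not sufficient: consider $m=2$, $p_1=p_2=1$, and $s_1=s_2=3n/4$.
\item For $r>2$ the barrier $s_k>n/2$ disappears. For example, the product-type estimate $L^2\times\dots\times L^2\to L^{2/m}$ holds exactly when $s_k>n/r$ for all $k$ and $\sum_k(n/2-s_k)_+<n/2$.
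\item Theorem \ref{thm:standard} does not follow from Theorem \ref{thm:product} by Sobolev embedding. For $r=4$ and $L^2\times L^\infty\to L^2$, the former requires $s>n/2$, whereas the latter requires $s_1>n/4$ and $s_2>n/2$.
\item When $\rho=2$, the second expression in \eqref{eq:Phi} is, up to the factor $-n$, the critical order for multilinear pseudo-differential operators of type $S_{0,0}$ found by Kato, Miyachi, and Tomita \cite{KMT2}.
\end{enumerate}
\end{rem}

The main difficulty is that the kernel lives at a different scale in each variable, and the estimate must be optimal for every configuration of scales. We transfer each piece of the kernel to a lattice and dominate the output by a product with one factor for each scale (Lemma \ref{lem:lattice}). The factors can then be removed one at a time from the Littlewood--Paley sums. The basic step in that lemma is the Cauchy--Schwarz inequality in all variables but one, followed by Plancherel's identity in the remaining variable. It comes from the $L^2$ theory in \cite{GHH,GHHP,KMT1,MST}. We replace the combinatorial splitting of \cite{GHHP} by a factorization of the symbol into conditional densities, which can be interpolated.

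We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on the fixed indices and auxiliary functions, and $X\approx Y$ if $X\lesssim Y\lesssim X$.

Section \ref{sec:prelim} collects the tools. In Section \ref{sec:proof} we prove that \eqref{eq:cond} is sufficient, assuming two key lemmas, which are established in Section \ref{sec:key}. Section \ref{sec:nec} shows that \eqref{eq:cond} is necessary.

\section{Preliminaries and known results}\label{sec:prelim}

Let $w$ be as in \eqref{eq:w}. The letter $\bR$ stands for a vector $(R_1,\dots,R_m)$ with entries in $\{1,2,4,\dots\}$, and
\[
w_\bR=\prod_B\big(\max_{k\in B}R_k\big)^{s_B}.
\]

\begin{lem}\label{lem:sob}
{\rm(a)} For fixed $\lambda>0$ and $\Theta\in\mathcal S(\R^{mn})$, the maps $F\mapsto F(\lambda\,\cdot)$ and $F\mapsto\Theta F$ are bounded on $L^r_w$.

{\rm(b)} Suppose $\zeta$ is supported where $\langle y_k\rangle\approx R_k$ for all $k$, and $|\partial^\alpha\zeta|\le C_\alpha\prod_kR_k^{-|\alpha_k|}$ for all $\alpha=(\alpha_1,\dots,\alpha_m)$. Then
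\[
\|(\zeta F^\vee)^\wedge\|_{L^r}\lesssim w_\bR^{-1}\|F\|_{L^r_w},\qquad
\|(\zeta F^\vee)^\wedge\|_{L^r_w}\lesssim w_\bR\|F\|_{L^r}.
\]
\end{lem}

\begin{proof}
We have $|\partial^\alpha w^{\pm1}(y)|\lesssim w^{\pm1}(y)\prod_k\langle y_k\rangle^{-|\alpha_k|}$. By the Marcinkiewicz multiplier theorem, $w(\lambda y)/w(y)$ and $w(y+z)/w(y)$ are $L^r$ multipliers, the second with norm $O(\langle z\rangle^C)$. This gives (a), since $\Theta$ is a superposition of characters with a rapidly decreasing density. After the substitution $y_k\mapsto R_ky_k$, the functions $\zeta\,(w/w_\bR)^{\pm1}$ lie in a bounded subset of $C_c^\infty$. Their Fourier transforms are therefore uniformly integrable in the sense that their $L^1$ norms are $O(1)$, and (b) follows.
\end{proof}

Let $M$ be the Hardy--Littlewood maximal operator and $M_tF=(M|F|^t)^{1/t}$. We use the Fefferman--Stein inequality \cite{FS1}
\begin{equation}\label{eq:FS}
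\|(M_tF_j)_j\|_{L^p(\ell^q)}\lesssim\|(F_j)_j\|_{L^p(\ell^q)},\qquad 0<t<p,q<\infty .
\end{equation}

Denote by $\D_j$ the family of half-open dyadic cubes of side $2^{-j}$, by $x_Q$ the corner of $Q$ that belongs to $Q$, and by $3Q$ the concentric triple of $Q$. A \emph{step sequence} is a sequence $a=(a_j)_{j\in\Z}$ of nonnegative functions such that $a_j$ is constant on each cube of $\D_j$. Following Frazier and Jawerth \cite{FJ}, we set $\|a\|_{p,q}=\|a\|_{L^p(\ell^q)}$ if $p<\infty$ or $q=\infty$, and
\[
\|a\|_{\infty,q}=\sup_{\nu\in\Z}\sup_{Q\in\D_\nu}\Big(\frac1{|Q|}\int_Q\sum_{j\ge\nu}a_j^q\,dx\Big)^{1/q},\qquad q<\infty .
\]
Since $a_j\le\|a\|_{\infty,q}$ pointwise, $\|a\|_{p,q}$ is nonincreasing in $q$ also when $p=\infty$. For a continuous $F$, let $E_jF$ be the function that equals $\sup_Q|F|$ on each $Q\in\D_j$.

The next lemma is classical. For (a) see \cite{FS2}, and for (b) and (c) see \cite[Sections 2 and 5]{FJ} and \cite[Chapter 5]{Tr}.

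\begin{lem}\label{lem:known}
Let $0<p\le\infty$, $\theta\in\mathcal S(\R^n)$, $\theta_j=2^{jn}\theta(2^j\cdot)$, and $C>1$.

{\rm(a)} The function $x\mapsto\sup_j\sup_{|y-x|\le C2^{-j}}|\theta_j*f(y)|$ has $L^p$ norm $\lesssim\|f\|_{H^p}$.

{\rm(b)} If $\wh\theta\in C_c^\infty(\R^n\setminus\{0\})$, then $\|(E_j(\theta_j*f))_j\|_{p,2}\lesssim\|f\|_{H^p}$.

{\rm(c)} If $p<\infty$ and $G_j$ are finitely many Schwartz functions with $\wh{G_j}$ supported in $C^{-1}2^j\le|\xi|\le C2^j$, then $\|\sum_jG_j\|_{L^p}\lesssim\|(G_j)_j\|_{L^p(\ell^2)}$.
\end{lem}

We need three further lemmas of a standard nature. The first uses the major subsets of \cite{FJ}, which were applied to multilinear multipliers in \cite{GP}.

\begin{lem}\label{lem:holder}
Let $a,b$ be step sequences, and let $1/t=1/t_1+1/t_2$ and $1/q=1/q_1+1/q_2$, with all exponents in $(0,\infty]$. Then $\|ab\|_{t,q}\lesssim\|a\|_{t_1,q_1}\|b\|_{t_2,q_2}$.
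\end{lem}

\begin{proof}
This is H\"older's inequality unless, up to symmetry, $t_1<\infty=t_2$ and $q_2<\infty$. In that case assume $\|b\|_{\infty,q_2}=1$ and put $\Omega_\nu=\{\sum_{j\ge\nu}b_j^{q_2}\le2\}$. Then $\sum_jb_j^{q_2}\chi_{\Omega_j}\le2$ everywhere. By Chebyshev's inequality $\Omega_j$ contains at least half of each cube of $\D_j$, so $a_jb_j\lesssim M_v(a_jb_j\chi_{\Omega_j})$ for every $v>0$. Now apply \eqref{eq:FS} and H\"older's inequality.
\end{proof}

The second is a vector-valued relative of \cite[Lemma 2.1]{GK}.

\begin{lem}\label{lem:avg}
Let $0<p,q<\infty$ and $0<g<\min\{1/p,1/q\}$, and let $a_j,h_j\ge0$. Suppose that for each $j$ there is a partition of $\R^n$ into cubes on each of which $a_j$ is constant and $h_j^{1/g}$ has mean value at most $1$. Then $\|(h_ja_j)_j\|_{L^p(\ell^q)}\lesssim\|(a_j)_j\|_{L^p(\ell^q)}$.
\end{lem}

\begin{proof}
Take $0<t<\min\{p,q\}$ and define $1/v=1-tg$. For $b_j\ge0$, H\"older's inequality on each cube gives $\int h_j^ta_j^tb_j\le\int a_j^tM_vb_j$. Since $v<\min\{(p/t)',(q/t)'\}$, the claim follows from \eqref{eq:FS} and duality in $L^{p/t}(\ell^{q/t})$.
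\end{proof}

\begin{lem}\label{lem:synth}
Let $0<p\le\infty$. Let $G_j$ be Schwartz functions, finitely many of them nonzero, with $\wh{G_j}$ supported in $|\xi|\le2^j/4$. Put $a_j=|G_j(x_Q)|$ on $Q\in\D_j$. Then $\|\sum_jG_j\|_{Y^p}\lesssim\|a\|_{p,1}$. If moreover $\wh{G_j}=0$ for $|\xi|<c_02^j$, with a fixed $c_0>0$, then $\|\sum_jG_j\|_{Y^p}\lesssim\|a\|_{p,2}$.
\end{lem}

\begin{proof}
Take an even $\wh\theta\in C_c^\infty(\{|\xi|<1/2\})$ such that $\wh\theta(2^{-j}\cdot)=1$ on the support of $\wh{G_j}$ for all $j$. In the second case take it to vanish near $0$. The sampling formula $G_j(x)=\sum_{Q\in\D_j}G_j(x_Q)\theta(2^j(x-x_Q))$ gives $|G_j|\lesssim M_ta_j$ for every $t>0$. For $p<\infty$ we conclude by \eqref{eq:FS} and Lemma \ref{lem:known}(c).

Let $p=\infty$, and let $f\in H^1$ be a Schwartz function. By Poisson summation,
\[
\int G_jf=\int G_j\,(\theta_j*f)=\sum_{Q\in\D_j}|Q|\,G_j(x_Q)\,(\theta_j*f)(x_Q).
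\]
Hence $|\int\sum_jG_jf|\le\|(a_jE_j(\theta_j*f))_j\|_{1,1}$. By Lemma \ref{lem:holder} and Lemma \ref{lem:known}(a) or (b), this is $\lesssim\|a\|_{\infty,1}\|f\|_{H^1}$ in the first case and $\lesssim\|a\|_{\infty,2}\|f\|_{H^1}$ in the second. The duality of $H^1$ and $BMO$ finishes the proof.
\end{proof}

For a finitely supported function $K$ on $\Z^D$ we write $\wh K(\xi)=\sum_yK(y)e^{-2\pi iy\cdot\xi}$, and its norms are taken on $\T^D=\R^D/\Z^D$. If $K$ is a bounded function on $\Z^{ln}$, we set
\[
T^K_j(F_1,\dots,F_l)(x)=\sum_{y\in\Z^{ln}}K(y)\prod_{k=1}^lF_k(x-2^{-j}y_k).
\]

\section{The proof of the main result}\label{sec:proof}

\subsection{Reduction to Theorem \ref{thm:main}}
For the product weight, $s(J)=\sum_{k\in J}s_k$. The inequality $s(J)>n\Phi(J)$ is the conjunction of \eqref{eq:prod2} for this $J$ and the two inequalities
\[
\frac{s(J)}n>\frac{|J|}r,\qquad \frac{s(J)}n>\sum_{k\in J}\Big(\frac1\rho-\frac1{p_k}\Big)_+ .
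\]
Both are additive in $J$, so they hold for all nonempty $J$ exactly when \eqref{eq:prod1} holds. This gives Theorem \ref{thm:product}.

For the standard weight, $s(J)=s$ for all nonempty $J$. Adding an index to $J$ cannot decrease either expression in \eqref{eq:Phi}. Hence \eqref{eq:cond} reduces to $s>n\Phi([m])$, which is Theorem \ref{thm:standard}.

\subsection{Passage to a lattice}
Fix positive integers $c,d$ with $m2^{2-c}\le1/4$ and $\sqrt m\,2^{2-d}<1/2$. Let $\phi\in\mathcal S(\R^n)$ satisfy $\wh\phi=1$ for $|\xi|\le2^{1-c}$ and $\wh\phi=0$ for $|\xi|\ge2^{2-c}$. Put
\[
P_jf=2^{jn}\phi(2^j\cdot)*f,\qquad\Delta_j=P_j-P_{j-1},\qquad P_j\vec f=(P_jf_1,\dots,P_jf_m).
\]
The spectrum of $\Delta_jf$ lies in $2^{j-c}\le|\xi|\le2^{j+2-c}$.

Let $\sigma_j(\xi)=\sigma(2^j\xi)\wh\psi(2^c\xi)$ and $K_j=\sigma_j^\vee$. Then $\sigma(\xi)=\sum_j\sigma_j(2^{-j}\xi)$ for $\xi\ne0$, and $\sigma_j$ is supported in $2^{-c-1}\le|\xi|\le2^{1-c}$. The values of $K_j$ on $\Z^{mn}$ are the Fourier coefficients of $\sigma_j$ on $[-1/2,1/2]^{mn}$. By Parseval's identity, $T_{\sigma_j(2^{-j}\cdot)}$ therefore agrees with $T_j^{K_j}$ on Schwartz functions with spectra in $|\xi|\le2^j/4$. The operator $T_{\sigma_j(2^{-j}\cdot)}$ takes the same value at $\vec f$ and at $P_j\vec f$, and it annihilates $P_{j-d}\vec f$. Hence
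\begin{equation}\label{eq:disc}
T_{\sigma_j(2^{-j}\cdot)}(\vec f\,)=T_j^{K_j}(P_j\vec f\,)-T_j^{K_j}(P_{j-d}\vec f\,).
\end{equation}

Take $\eta_1\in C_c^\infty(\{y\in\R^n:|y|\le1\})$ equal to $1$ for $|y|\le1/2$. Set $\eta_R(y)=\eta_1(y/R)-\eta_1(2y/R)$ for $R=2,4,\dots$, and $\eta_\bR(y)=\prod_k\eta_{R_k}(y_k)$. Then $\sum_\bR\eta_\bR=1$. Let $K_{j,\bR}$ be the restriction of $\eta_\bR K_j$ to $\Z^{mn}$. We claim that
\begin{equation}\label{eq:KjR}
\|\wh{K_{j,\bR}}\|_{L^r(\T^{mn})}\lesssim A(\sigma)\,w_\bR^{-1}.
\end{equation}
Indeed, $\partial^\alpha(\eta_\bR K_j)$ is a linear combination of the functions $(\partial^\beta\eta_\bR)(\xi^{\alpha-\beta}\sigma_j)^\vee$ with $\beta\le\alpha$. Lemma \ref{lem:sob} therefore gives $\|\xi^\alpha(\eta_\bR K_j)^\wedge\|_{L^r(\R^{mn})}\lesssim A(\sigma)w_\bR^{-1}$ for each $\alpha$. By Poisson summation $\wh{K_{j,\bR}}$ is the periodization of $(\eta_\bR K_j)^\wedge$, and \eqref{eq:KjR} follows by summing over unit cubes.

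\subsection{The key lemmas}
The first key lemma concerns a single frequency scale. For $R\in\{1,2,4,\dots\}$, an \emph{$R$-cube} is the intersection of $\Z^n$ with a dyadic cube of side $R$. Given powers of two $R_1\ge\dots\ge R_\mu\ge1$, we write $R_l^-=R_{l+1}$ for $l<\mu$ and $R_\mu^-=1$. We denote by $Q_k(x)$ the $R_k$-cube that contains $x$.

\begin{lem}\label{lem:lattice}
Let $R_1\ge\dots\ge R_\mu$ be as above. Let $0<u_k\le\rho$ and
\begin{equation}\label{eq:g}
0\le g_l\le\min\Big\{\frac1{\rho'},\ \sum_{k=1}^l\Big(\frac1{u_k}-\frac1r\Big)\Big\},\qquad 1\le l\le\mu .
\end{equation}
Let $K$ be finitely supported on $\Z^{\mu n}$ with $\|\wh K\|_{L^r}\le1$. For each $k$ and each $R_k$-cube $Q$, let $f_{k,Q}$ be finitely supported on $\Z^n$ with $\|f_{k,Q}\|_{\ell^{u_k}}\le1$. Define
\[
G(x)=\sum_{y\in\Z^{\mu n}}K(y)\prod_{k=1}^\mu f_{k,Q_k(x)}(x-y_k),\qquad x\in\Z^n .
\]
Then
\[
|G|\le C_\mu\prod_{l=1}^\mu(R_l/R_l^-)^{-ng_l}\,h_l ,
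\]
where $h_l\ge0$ is constant on $R_l^-$-cubes and $h_l^{1/g_l}$ has mean value at most $1$ on every $R_l$-cube. If $g_l=0$, the last condition means $h_l\le1$.
\end{lem}

The second key lemma sums over all frequency scales. For an arbitrary $\bR$, put
\[
R=\max_kR_k,\qquad J_t=\{k:R_k>t\},\qquad
N_\bR=\exp\Big(n\int_1^\infty\Phi(J_t)\,\frac{dt}t\Big).
\]

\begin{lem}\label{lem:multi}
Let $K^j$, $j\in\Z$, be functions on $\Z^{mn}$, finitely many of them nonzero. Suppose that they are supported in $\{y:|y_k|\le R_k\text{ for all }k\}$ and that $\|\wh{K^j}\|_{L^r}\le1$. Then for every $\epsilon>0$,
\[
\Big\|\sum_j\big(T_j^{K^j}(P_j\vec f\,)-T_j^{K^j}(P_{j-d}\vec f\,)\big)\Big\|_{Y^p}\le C_\epsilon R^\epsilon N_\bR\prod_{k=1}^m\|f_k\|_{H^{p_k}} .
\]
\end{lem}

\subsection{The sufficiency of \eqref{eq:cond}}
Suppose that
\[
\delta=\min_{J\ne\emptyset}\big(s(J)-n\Phi(J)\big)>0 .
\]
We have $\max_{k\in B}R_k>t$ if and only if $B$ meets $J_t$. Hence $w_\bR=\exp\int_1^\infty s(J_t)\,dt/t$, and so $N_\bR w_\bR^{-1}\le R^{-\delta}$.

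Insert $K_j=\sum_\bR K_{j,\bR}$ into \eqref{eq:disc}. The resulting series converges pointwise and boundedly, because $K_j$ is bounded and the arguments are Schwartz functions. Let $\tau=\min\{1,p\}$. By \eqref{eq:KjR} and Lemma \ref{lem:multi} with $\epsilon=\delta/2$,
\[
\Big\|\sum_{|j|\le j_0}T_{\sigma_j(2^{-j}\cdot)}(\vec f\,)\Big\|_{Y^p}
\lesssim\Big(\sum_\bR R^{-\delta\tau/2}\Big)^{1/\tau}A(\sigma)\prod_{k=1}^m\|f_k\|_{H^{p_k}}
\]
uniformly in $j_0$. The sum over $\bR$ is finite. As $j_0\to\infty$, the function on the left converges uniformly to $T_\sigma(\vec f\,)$, and Fatou's lemma gives \eqref{eq:main}. \qed

\section{Proofs of the key lemmas}\label{sec:key}

\begin{proof}[Proof of Lemma \ref{lem:lattice}]
\emph{Step 1: mixed norms.} Fix an $R_1$-cube $Q$ and $\mathbf t=(t_1,\dots,t_\mu)\in[0,1]^\mu$. For a function $F$ on $Q$ put $[F]_{\mu+1}=|F|$. For $l=\mu,\dots,1$, let $[F]_l$ be the function that is constant on each $R_l$-cube and equals there the $\ell^{1/t_l}$ norm of the values of $[F]_{l+1}$ on the $R_l^-$-cubes inside it, with one value for each such cube. The constant $[F]_1$ is a mixed norm, which we denote by $\|F\|_{\mathbf t}$. It is nondecreasing in each $t_l$, and its dual norm is $\|\cdot\|_{\mathbf1-\mathbf t}$.

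With $H_l=[F]_{l+1}/[F]_l$ and $0/0=0$, we have
\begin{equation}\label{eq:factor}
|F|=\|F\|_{\mathbf t}\,H_1\cdots H_\mu .
\end{equation}
Here $H_l$ is constant on $R_l^-$-cubes, and its values on those inside any $R_l$-cube have $\ell^{1/t_l}$ norm at most $1$.

It is thus enough to prove $\|G\|_{\mathbf g}\le C_\mu$ on every $Q$, for then we may take $h_l=(R_l/R_l^-)^{ng_l}H_l$. By monotonicity we may assume that each $g_l$ equals its upper bound in \eqref{eq:g}. By duality it suffices to bound $\sum_{x\in Q}G(x)\varphi(x)$ when $\|\varphi\|_{\mathbf1-\mathbf g}=1$. Applying \eqref{eq:factor} to $\varphi$, we write
\[
|\varphi|=\prod_{l=1}^\mu\varphi_l^{1-g_l}.
\]
Each $\varphi_l\ge0$ is constant on $R_l^-$-cubes, and its values on those inside any $R_l$-cube have sum at most $1$.

\emph{Step 2: an analytic family.} With $g_0=0$ we have $0\le g_k-g_{k-1}\le1/u_k-1/r$. So we can write
\[
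g_k-g_{k-1}=\alpha_k^0+\beta_k^0,\qquad 0\le\alpha_k^0\le\frac1\rho-\frac1r,\qquad0\le\beta_k^0\le\frac1{u_k}-\frac1\rho .
\]
Put $\kappa^0=1/\rho-1/2$. Since $g_\mu\le1/\rho'$, the point $z^0=(\alpha^0,\beta^0,\kappa^0)$ lies in the simplex $\Sigma\subset\R^{2\mu+1}$ of points whose coordinates are nonnegative and have sum at most $1/2$. Define $1/\tilde u_k=1/2+\kappa^0+\beta_k^0$. Then $\tilde u_k\ge u_k$, so all the functions $f_{k,Q'}$ have $\ell^{\tilde u_k}$ norm at most $1$.

We now factor the symbol. For $0\le k\le\mu$ let
\[
\lambda_k(\xi_1,\dots,\xi_k)=\int_{\T^{(\mu-k)n}}\big(1+|\wh K(\xi)|^r\big)\,d\xi_{k+1}\cdots d\xi_\mu ,
\]
and for $k\ge1$ let $v_k=1+\lambda_k/\lambda_{k-1}$. The function $v_k$ is bounded, depends only on $\xi_1,\dots,\xi_k$, and satisfies
\begin{equation}\label{eq:v}
v_k\ge1,\qquad\int_{\T^n}v_k\,d\xi_k=2 .
\end{equation}
Since $\lambda_0\le2$, we have $|\wh K|^r\le\lambda_\mu\le2v_1\cdots v_\mu$. Also $1/2+\kappa^0-\alpha_k^0\ge1/r$. Hence
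\[
\wh K=\vartheta\prod_{k=1}^\mu v_k^{1/2+\kappa^0-\alpha_k^0}\qquad\text{with }|\vartheta|\le2 .
\]

For $z=(\alpha,\beta,\kappa)\in\mathbb C^{2\mu+1}$ define
\begin{gather*}
\tau_z=\vartheta\prod_{k=1}^\mu v_k^{1/2+\kappa-\alpha_k},\qquad
f^z_{k,Q'}=\sgn(f_{k,Q'})\,|f_{k,Q'}|^{\tilde u_k(1/2+\kappa+\beta_k)},\\
\varphi_z=\sgn(\varphi)\prod_{l=1}^\mu\varphi_l^{1-\sum_{k\le l}(\alpha_k+\beta_k)},
\end{gather*}
where every power of $0$ is $0$. Let $K_z(y)=\int_{\T^{\mu n}}\tau_z(\xi)e^{2\pi iy\cdot\xi}d\xi$. Define $G_z$ as $G$, with $K_z$ and $f^z_{k,Q'}$ in place of $K$ and $f_{k,Q'}$. Finally put
\[
\Lambda(z)=\sum_{x\in Q}G_z(x)\varphi_z(x).
\]
All sums here are finite. Thus $\Lambda$ is entire, it is bounded when $\operatorname{Re}z$ is bounded, and $\Lambda(z^0)=\sum_QG\varphi$. By the three lines theorem, $\log\sup_{\operatorname{Re}z=t}|\Lambda(z)|$ is a convex function of $t$. It remains to prove $|\Lambda(z)|\le C_\mu$ when $\operatorname{Re}z$ is a vertex of $\Sigma$.

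\emph{Step 3: the vertices.} Products of the $v_k$ will be integrated by \eqref{eq:v}, in decreasing order of the index.

Suppose $\operatorname{Re}z=0$. Then $\|K_z\|_{\ell^2}=\|\tau_z\|_{L^2}\lesssim1$ and $\|f^z_{k,Q'}\|_{\ell^2}\le1$. Suppose instead $\operatorname{Re}\kappa=1/2$. Then $\|K_z\|_{\ell^\infty}\le\|\tau_z\|_{L^1}\lesssim1$ and $\|f^z_{k,Q'}\|_{\ell^1}\le1$. In both cases $|G_z|\lesssim1$ and $\sum_Q|\varphi_z|\le\sum_Q\varphi_1\cdots\varphi_\mu\le1$, so $|\Lambda(z)|\lesssim1$.

At the other vertices, $\operatorname{Re}\alpha_k=1/2$ or $\operatorname{Re}\beta_k=1/2$ for one index $k$. Then $|\varphi_z|\le\prod_{l<k}\varphi_l\prod_{l\ge k}\varphi_l^{1/2}$, and the first product is constant on $R_k$-cubes. Consequently
\[
\sum_{Q'}\|\varphi_z\|_{\ell^2(Q')}\le1,
\]
where $Q'$ runs over the $R_k$-cubes in $Q$. It suffices to show that $\|G_z\|_{\ell^2(Q')}\lesssim1$ for each $Q'$.

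For $i\ne k$ all the functions $f^z_{i,Q_i(x)}$ have $\ell^2$ norm at most $1$. For each fixed $x\in Q'$, apply the Cauchy--Schwarz inequality in the variables $y_i$, $i\neq k$. Then sum in $x$ and use Plancherel's identity. This gives
\begin{align*}
\sum_{x\in Q'}|G_z(x)|^2&\le\sum_{x\in\Z^n}\ \sum_{(y_i)_{i\ne k}}\Big|\sum_{y_k}K_z(y)f^z_{k,Q'}(x-y_k)\Big|^2\\
&=\int_{\T^{\mu n}}|\tau_z(\xi)|^2\,\big|\wh{f^z_{k,Q'}}(\xi_k)\big|^2\,d\xi .
\end{align*}
If $\operatorname{Re}\alpha_k=1/2$, then $|\tau_z|^2\le4\prod_{i\ne k}v_i$. For each $\xi_k$, the integral of this function in the other variables is $2^{\mu+1}$, while $\|f^z_{k,Q'}\|_{\ell^2}\le1$. If $\operatorname{Re}\beta_k=1/2$, then $\|\tau_z\|_{L^2}\lesssim1$ and $|\wh{f^z_{k,Q'}}|\le\|f^z_{k,Q'}\|_{\ell^1}\le1$. In either case the last integral is at most a constant depending on $\mu$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:multi}]
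Assume $\|f_k\|_{H^{p_k}}=1$ and $0<\epsilon<1$. In this proof the implicit constants may depend on $\epsilon$. It is enough to obtain the bound with $R^{C\epsilon}$ in place of $R^\epsilon$, where $C$ does not depend on $\epsilon$. Put
\[
\frac1{u_k}=\max\Big\{\frac1{p_k},\frac1\rho\Big\}+\epsilon ,
\]
and choose an integer $L\approx1+\log R$ such that
\begin{equation}\label{eq:L}
2^L\ge m2^{d+2}\,R^{1+mn+\sum_kn/u_k}.
\end{equation}

\emph{Step 1: frequency decomposition.} Substitute
\[
P_j=P_{j-L}+\sum_{0\le i<L}\Delta_{j-i},\qquad P_{j-d}=P_{j-L}+\sum_{d\le i<L}\Delta_{j-i}.
\]
The function to be estimated becomes a sum of at most $(L+1)^m$ terms $\sum_jG_j$, where
\[
G_j=T_j^{K^j}(F_{1,j},\dots,F_{m,j}),\qquad
F_{k,j}=\begin{cases}\Delta_{j-i_k}f_k,&k\in I,\\ P_{j-L}f_k,&k\in Z.\end{cases}
\]
Here $[m]=I\cup Z$ is a partition, $0\le i_k<L$, and $i_k<d$ for at least one $k\in I$. Powers of $L$ are $O(R^\epsilon)$, so we may consider a single term. After relabeling, $I=[\mu]$ with $\mu\ge1$, and $R_1\ge\dots\ge R_\mu$.

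The spectrum of $G_j$ lies in $|\xi|\le2^j/4$. If $\mu=1$, then $i_1<d$, and by \eqref{eq:L} the spectrum also lies in $|\xi|\ge2^{j-d-c}$. If $\mu\ge2$, then $2/\mu\le1$. Let $a_j=|G_j(x_Q)|$ on $Q\in\D_j$. In both cases Lemma \ref{lem:synth} reduces the proof to
\begin{equation}\label{eq:goal}
\|a\|_{p,2/\mu}\lesssim R^{C\epsilon}N_\bR .
\end{equation}

\emph{Step 2: majorants of the inputs.} For $k\in Z$ and $Q\in\D_{j-L}$, let
\[
V_{k,j}=\sup_{3Q}\big(|F_{k,j}|+2^{L-j}|\nabla F_{k,j}|\big)\quad\text{on }Q .
\]
Put $V_j=\prod_{k\in Z}V_{k,j}$, with $V_j=1$ if $Z$ is empty. Lemma \ref{lem:known}(a) and H\"older's inequality give
\begin{equation}\label{eq:V}
\|V\|_{p_Z,\infty}\lesssim1 .
\end{equation}

For $k\in I$ and a dyadic cube $Q$ of side $2^{-j}R_k$, let
\[
U_{k,j}=\Big(\frac1{|Q|}\int_{3Q}(E_jF_{k,j})^{u_k}\Big)^{1/u_k}\quad\text{on }Q .
\]
Then
\begin{equation}\label{eq:sample}
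\|F_{k,j}\|_{\ell^{u_k}(3Q\cap2^{-j}\Z^n)}\le R_k^{n/u_k}\,U_{k,j}\quad\text{on }Q .
\end{equation}
We claim that the step sequence $U_k=(U_{k,j})_j$ satisfies
\begin{equation}\label{eq:U}
\|U_k\|_{p_k,2}\lesssim L^{1/2}.
\end{equation}
Note that $E_jF_{k,j}\le E_{j-i_k}\Delta_{j-i_k}f_k$ and $u_k<\min\{p_k,2\}$. If $p_k<\infty$, then \eqref{eq:U} follows from $U_{k,j}\lesssim M_{u_k}(E_jF_{k,j})$, \eqref{eq:FS}, and Lemma \ref{lem:known}(b).

If $p_k=\infty$, fix $Q_0\in\D_\nu$. Since $U_{k,j}\lesssim1$, the indices $\nu\le j<\nu+L$ contribute $O(L|Q_0|)$ to $\int_{Q_0}\sum_{j\ge\nu}U_{k,j}^2$. For $j\ge\nu+L$, the cubes of side $2^{-j}R_k$ tile $Q_0$ and $j-i_k\ge\nu$. By H\"older's inequality and Lemma \ref{lem:known}(b),
\[
\sum_{j\ge\nu+L}\int_{Q_0}U_{k,j}^2\lesssim\sum_{i\ge\nu}\int_{3Q_0}(E_i\Delta_if_k)^2\lesssim|Q_0| .
\]
This proves \eqref{eq:U}.

\emph{Step 3: a pointwise estimate.} Let $x\in2^{-j}\Z^n$. We freeze the factors with $k\in Z$ at $x$. For $y$ in the support of $K^j$, the mean value theorem gives
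\[
\Big|\prod_{k\in Z}F_{k,j}(x-2^{-j}y_k)-\prod_{k\in Z}F_{k,j}(x)\Big|\lesssim R2^{-L}V_j(x).
\]
Since $|K^j|\le1$, we have $\|K^j\|_{\ell^1}\lesssim R^{mn}$. Using \eqref{eq:sample} and \eqref{eq:L} for the error term, we obtain
\begin{equation}\label{eq:freeze}
|G_j(x)|\lesssim V_j(x)\,\big|T_j^{\tilde K^j}(F_{1,j},\dots,F_{\mu,j})(x)\big|+V_j(x)\prod_{k\in I}U_{k,j}(x),
\end{equation}
where $\tilde K^j(y_I)=\sum_{y_Z}K^j(y)$. The Fourier transform of $\tilde K^j$ is $\wh{K^j}(\xi_I,0)$. This is the integral of $\wh{K^j}(\xi_I,\cdot)$ against a product of Dirichlet kernels, and that product has $L^{r'}$ norm $\lesssim\prod_{k\in Z}R_k^{n/r}$. Hence
\[
\|\wh{\tilde K^j}\|_{L^r}\lesssim\prod_{k\in Z}R_k^{n/r}.
\]

For $J\subset[m]$ put $b(J)=\sum_{k\in J}(\max\{1/p_k,1/\rho\}-1/r)$. The summands are nonnegative, and
\begin{equation}\label{eq:Phib}
\Phi(J)=\frac{|J|}r+\Big(b(J)-\min\Big\{\frac1{p_J},\frac1{\rho'}\Big\}\Big)_+ .
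\end{equation}
For $0\le l\le\mu$ define
\[
q_l=p_{[l]\cup Z},\qquad g_l=(1-\epsilon)\min\Big\{\frac1{q_l},\ \frac1{\rho'},\ b([l])\Big\}.
\]
The numbers $g_1,\dots,g_\mu$ satisfy \eqref{eq:g}.

We apply Lemma \ref{lem:lattice} on the lattice $2^{-j}\Z^n$. As $f_{k,Q}$ we take the restriction of $F_{k,j}$ to $3Q$, divided by the right side of \eqref{eq:sample}; if that side vanishes, we take $f_{k,Q}=0$. The restriction loses nothing, because $x-2^{-j}y_k\in3Q$ whenever $x\in Q$ and $|y_k|\le R_k$. Extend the resulting functions $h_{l,j}$ so that they are constant on the cubes of $\D_j$. Then \eqref{eq:freeze} yields
\begin{equation}\label{eq:pointwise}
a_j\lesssim\Gamma\,V_j\prod_{l=1}^\mu h_{l,j}U_{l,j}+V_j\prod_{l=1}^\mu U_{l,j},
\end{equation}
where
\[
\Gamma=\prod_{k\in Z}R_k^{n/r}\prod_{l=1}^\mu R_l^{n/u_l}(R_l/R_l^-)^{-ng_l}.
\]

To estimate $\Gamma$, note that $J_t\cap I=[l]$ for $R_l^-\le t<R_l$. Thus, with $l=l(t)=|J_t\cap I|$,
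\[
\log\Gamma=n\int_1^R\Big(\frac{|J_t\cap Z|}r+\sum_{k\le l}\frac1{u_k}-g_l\Big)\frac{dt}t .
\]
The expression in parentheses is at most
\[
\frac{|J_t|}r+\Big(b([l])-\min\Big\{\frac1{q_l},\frac1{\rho'}\Big\}\Big)_++(m+1)\epsilon .
\]
Since $[l]\subset J_t\subset[l]\cup Z$, we have $b([l])\le b(J_t)$ and $1/q_l\ge1/p_{J_t}$. By \eqref{eq:Phib}, the last display is at most $\Phi(J_t)+(m+1)\epsilon$. Therefore
\begin{equation}\label{eq:Gamma}
\Gamma\le R^{n(m+1)\epsilon}N_\bR .
\end{equation}

\emph{Step 4: removal of the factors $h_{l,j}$.} Define step sequences by $W^0=V$ and $W^l_j=h_{l,j}U_{l,j}W^{l-1}_j$. We prove by induction that
\begin{equation}\label{eq:W}
\|W^l\|_{q_l,2/l}\lesssim L^{l/2},\qquad0\le l\le\mu .
\end{equation}
The case $l=0$ is \eqref{eq:V}. If \eqref{eq:W} holds for $l-1$, then \eqref{eq:U} and Lemma \ref{lem:holder} give
\[
\|U_lW^{l-1}\|_{q_l,2/l}\lesssim L^{l/2}.
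\]
If $g_l=0$, then $h_{l,j}\le1$ and \eqref{eq:W} follows. Otherwise $q_l<\infty$ and $g_l<\min\{1/q_l,l/2\}$. The function $U_{l,j}W_j^{l-1}$ is constant on each dyadic cube of side $2^{-j}R_l$, since this is true of $V_j$, of $U_{k,j}$ for $k\le l$, and of $h_{k,j}$ for $k<l$. On these cubes $h_{l,j}^{1/g_l}$ has mean value at most $1$. Lemma \ref{lem:avg} now gives \eqref{eq:W}.

Since $q_\mu=p$, the first term in \eqref{eq:pointwise} has quasi-norm $\lesssim\Gamma L^{\mu/2}$. By Lemma \ref{lem:holder}, the second has quasi-norm $\lesssim L^{\mu/2}$. Together with \eqref{eq:Gamma} and $N_\bR\ge1$, this proves \eqref{eq:goal}.
\end{proof}

\section{The necessity of the conditions}\label{sec:nec}

Suppose that \eqref{eq:main} holds and that $s(J)\le n\Phi(J)$ for some nonempty $J$. We relabel so that $J=[l]$, and derive a contradiction by adding $L$ kernels that live at different scales. Put $N_\nu=2^{\nu n}$. Throughout this section $\nu$ ranges over $\nu_0<\nu\le\nu_0+L$, where $\nu_0$ is a large fixed integer. No implicit constant depends on $L$.

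\begin{lem}\label{lem:transfer}
Let $K_\nu$ be functions on $\Z^{ln}$, supported where $|y_k|\approx2^\nu$ for all $k\in J$, with
\begin{equation}\label{eq:Knu}
\|\wh{K_\nu}\|_{L^r(\T^{ln})}\lesssim N_\nu^{-\Phi(J)}.
\end{equation}
Put $K=\sum_\nu K_\nu$. Then, for finitely supported functions $f_k$ on $\Z^n$,
\begin{equation}\label{eq:upper}
\|T_0^K(f_1,\dots,f_l)\|_{\ell^{p_J}(\Z^n)}\lesssim L^{1/\rho}\prod_{k\in J}\|f_k\|_{\ell^{p_k}}.
\end{equation}
\end{lem}

\begin{proof}
Let $e=(2,0,\dots,0)\in\Z^n$. Choose $\Theta\in C_c^\infty(\R^{mn}\setminus\{0\})$ equal to $1$ on $(e+[-1,1]^n)^m$, and set $\sigma(\xi)=\Theta(\xi)\wh K(\xi_J)$. Choose also $\Theta_0$ that does not vanish on the support of $\Theta$, with $\Theta_0^\vee$ smooth and supported in a small ball about $0$.

The inverse Fourier transform of $\Theta_0(\xi)\wh{K_\nu}(\xi_J)$ is supported where $|y_k|\approx2^\nu$ for $k\in J$ and $|y_k|\le1$ for $k\notin J$. By Lemma \ref{lem:sob}(b),
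\[
\|\Theta_0\wh{K_\nu}\|_{L^r_w}\lesssim2^{\nu s(J)}N_\nu^{-\Phi(J)}\le1 .
\]
Lemma \ref{lem:known}(c) on $\R^{mn}$, together with the inclusion $\ell^\rho(L^r)\subset L^r(\ell^2)$, gives $\|\Theta_0\wh K\|_{L^r_w}\lesssim L^{1/\rho}$. Only a bounded number of annuli meet the support of $\Theta$. Hence $A(\sigma)\lesssim L^{1/\rho}$ by Lemma \ref{lem:sob}(a).

Take $\theta$ such that $\wh\theta$ is smooth, is supported in $[-1,1]^n$, and has integer translates that sum to $1$. Then $\theta(0)=1$ and $\theta$ vanishes on $\Z^n\setminus\{0\}$. For finitely supported $f_1,\dots,f_m$ put
\[
F_k(x)=\sum_{z\in\Z^n}f_k(z)\,e^{2\pi ie\cdot(x-z)}\theta(x-z).
\]
Then $F_k=f_k$ on $\Z^n$. Moreover $\|F_k\|_{H^{p_k}}\lesssim\|f_k\|_{\ell^{p_k}}$, since $e^{2\pi ie\cdot x}\theta(x)$ is a Schwartz function all of whose moments vanish. With $G=T_0^K(f_1,\dots,f_l)$ we have
\[
T_\sigma(F_1,\dots,F_m)=G\,f_{l+1}\cdots f_m\quad\text{on }\Z^n .
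\]
The spectrum of the left side lies in a fixed compact set that avoids $0$. Its $\ell^p(\Z^n)$ norm is therefore at most a constant times its $Y^p$ norm. For $p<\infty$ this is the Plancherel--P\'olya inequality \cite[Chapter 1]{Tr}. For $p=\infty$ it holds because the function is reproduced by convolution with a fixed element of $H^1$. Thus \eqref{eq:main} gives
\[
\|Gf_{l+1}\cdots f_m\|_{\ell^p}\lesssim L^{1/\rho}\prod_{k=1}^m\|f_k\|_{\ell^{p_k}} .
\]
If $p_J<\infty$, choose $f_k=|G|^{p_J/p_k}\chi_{\{G\ne0\}}$ for $k>l$. If $p_J=\infty$, choose $f_k$ for $k>l$ to be the indicator of one point at which $|G|$ is largest. In both cases \eqref{eq:upper} follows.
\end{proof}

For $r>2$ we use quadratic phases, which are a familiar obstruction for the bilinear Hilbert transform. The following estimate goes back, in one variable, to Hardy and Littlewood \cite{HL}.

\begin{lem}\label{lem:weyl}
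Let $q$ be a positive definite quadratic form on $\R^D$ with integer coefficients, and let $\chi\in C_c^\infty(\R^D)$. Then for $R\ge1$,
\[
\sup_\xi\Big|\sum_{y\in\Z^D}\chi(y/R)\,e^{2\pi i(\sqrt2\,q(y)-y\cdot\xi)}\Big|\lesssim R^{D/2}.
\]
\end{lem}

\begin{proof}
The Hessian $\mathcal H$ of $q$ is an invertible integer matrix. Write the square of the modulus as a sum over the pairs $(y+h,y)$, and apply Poisson summation in $y$. The result is at most a constant times
\[
R^D\sum_{|h|\lesssim R}\big(1+R\dist(\sqrt2\,\mathcal Hh,\Z^D)\big)^{-D-1}.
\]
For a nonzero integer $k$ we have $\dist(\sqrt2\,k,\Z)\gtrsim1/|k|$. Hence the points $\sqrt2\,\mathcal Hh$ with $|h|\lesssim R$ are at mutual distance $\gtrsim1/R$ modulo $\Z^D$, and the last sum is $O(1)$.
\end{proof}

Fix a nonzero $\chi\ge0$ in $C_c^\infty((1,2)^n)$. On $\Z^n$ define
\[
\chi_\nu(y)=\chi(2^{-\nu}y),\qquad
u(y)=\begin{cases}1,&r\le2,\\ e^{2\pi i\sqrt2|y|^2},&r>2,\end{cases}
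\qquad\omega_\nu=u\chi_\nu .
\]
The $\chi_\nu$ have disjoint supports and $\|\chi_\nu\|_{\ell^t}\approx N_\nu^{1/t}$. By Poisson summation and Lemma \ref{lem:weyl},
\[
\|\wh{\chi_\nu}\|_{L^r}\lesssim N_\nu^{1/r'},\qquad\|\wh{\omega_\nu}\|_{L^r}\lesssim N_\nu^{1/\rho'}.
\]
We shall use the test functions $f_k^*(y)=\sum_\nu N_\nu^{-1/p_k}\overline{\omega_\nu(-y)}$, which satisfy
\begin{equation}\label{eq:test}
\|f_k^*\|_{\ell^{p_k}}\lesssim L^{1/p_k},\qquad\sum_y\omega_\nu(y)f_k^*(-y)\approx N_\nu^{1-1/p_k}.
\end{equation}

We distinguish four cases. In each we construct kernels as in Lemma \ref{lem:transfer} for which the operator norm in \eqref{eq:upper} is $\gtrsim L^\gamma$ with $\gamma>1/\rho$. This is impossible for large $L$. The first case, and the second when $r\le2$, are discrete counterparts of the examples in \cite{P,GP}.

\subsection{The first case: $\Phi(J)=l/r$}
Let $K_\nu(y)=N_\nu^{-l}\prod_{k\in J}\chi_\nu(y_k)$. Then \eqref{eq:Knu} holds and $\sum_yK(y)\approx L$. Take each $f_k$ to be the indicator of the same very large cube. Then $T_0^K(f_1,\dots,f_l)\approx L$ on at least half of that cube, so we obtain $\gamma=1$.

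\medskip
In the remaining cases $\Phi(J)>l/r$, so $\Phi(J)$ is given by the second expression in \eqref{eq:Phi}. Put $J_+=\{k\in J:p_k<\rho\}$ and $J_-=J\setminus J_+$.

\subsection{The second case: $J_+\ne\emptyset$}
Here $1/p_J>1/\rho\ge1/\rho'$, so
\[
\Phi(J)=\frac1{p_{J_+}}+\frac{|J_-|}\rho-\frac1{\rho'} .
\]
Put $c_\nu=N_\nu^{-1/p_{J_+}-|J_-|}$, and define $K_\nu$ by
\[
T_0^{K_\nu}(f_1,\dots,f_l)(x)=c_\nu\sum_z\omega_\nu(z)\prod_{k\in J_+}f_k(x-z)\prod_{k\in J_-}(\omega_\nu*f_k)(x-z).
\]
On the support of $K_\nu$, each $y_k$ lies in $(2^\nu,2^{\nu+2})^n$. Moreover
\[
\wh{K_\nu}(\xi)=c_\nu\,\wh{\omega_\nu}(\xi_1+\dots+\xi_l)\prod_{k\in J_-}\wh{\omega_\nu}(\xi_k).
\]
Integrating first in a variable $\xi_k$ with $k\in J_+$, we find
\[
\|\wh{K_\nu}\|_{L^r}=c_\nu\|\wh{\omega_\nu}\|_{L^r}^{1+|J_-|}\lesssim N_\nu^{-\Phi(J)}.
\]

Let $f_k$ be the indicator of $\{0\}$ for $k\in J_+$, and let $f_k=f_k^*$ for $k\in J_-$. By \eqref{eq:test},
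\[
|T_0^K(f_1,\dots,f_l)|\approx\sum_\nu N_\nu^{-1/p_J}\chi_\nu .
\]
This function has $\ell^{p_J}$ norm $\approx L^{1/p_J}$, while $\prod_{k\in J}\|f_k\|_{\ell^{p_k}}\lesssim L^{1/p_{J_-}}$. We obtain $\gamma=1/p_{J_+}>1/\rho$.

\medskip
If $J_+=\emptyset$, then $l/r<\Phi(J)=l/\rho-\min\{1/p_J,1/\rho'\}$. This forces $r>2$ and $\rho=2$.

\subsection{The third case: $J_+=\emptyset$ and $p_J>2$}
Now $\Phi(J)=l/2-1/p_J$. The kernels
\[
K_\nu(y)=N_\nu^{-l+1/p_J}\prod_{k\in J}\omega_\nu(y_k)
\]
satisfy \eqref{eq:Knu}. By \eqref{eq:test} we have $T_0^K(f_1^*,\dots,f_l^*)(0)\approx L$, so $\gamma=1-1/p_J>1/2$.

\subsection{The last case: $J_+=\emptyset$ and $p_J\le2$}
Now $\Phi(J)=(l-1)/2>0$, so $l\ge2$. Let
\[
K_\nu(y)=N_\nu^{1-l}\prod_{k<l}\chi_\nu(y_k)\prod_{k\le l}u(y_k)\qquad\text{if }y_1+\dots+y_l=0,
\]
and $K_\nu(y)=0$ otherwise. On the support of $K_\nu$ all coordinates of $y_1,\dots,y_{l-1}$ lie in $(2^\nu,2^{\nu+1})$, so $|y_l|\approx2^\nu$ as well. Lemma \ref{lem:weyl}, applied to the form $\sum_{k<l}|y_k|^2+|\sum_{k<l}y_k|^2$ on $\R^{(l-1)n}$, gives $\|\wh{K_\nu}\|_{L^\infty}\lesssim N_\nu^{-(l-1)/2}$. Thus \eqref{eq:Knu} holds.

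When $y_1+\dots+y_l=0$, we have the identity
\[
\prod_{k=1}^lu(x-y_k)=u(x)^l\prod_{k=1}^lu(y_k).
\]
Take each $f_k$ to be $\overline u$ times the indicator of the same very large cube. On at least half of that cube,
\[
|T_0^K(f_1,\dots,f_l)|=\sum_y|K(y)|\approx L .
\]
We obtain $\gamma=1$.

\medskip
All four cases contradict \eqref{eq:upper}. Hence \eqref{eq:cond} is necessary, and the proof of Theorem \ref{thm:main} is complete. \qed

\end{document}
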